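\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{definition}{Definition}

\def\QQ{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\PP{\mathbb P}
\def\Af{\mathbb A}
\def\EE{\mathbb E}
\def\mm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ram}{ram}

\begin{document}

\title{Long $D(n)$-tuples require many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $D(n)$-tuple is a set of nonzero integers in which the product of any two distinct elements, increased by $n$, is a square. Its size is conjectured to be bounded independently of $n$. For squarefree $n$, Dujella and Luca bounded it in terms of the number of prime factors of $n$. We prove that, apart from finitely many squarefree $n$ with at most $k$ prime factors, the size is at most $\exp(C\sqrt{\log k}\,\log\log k)$, which grows more slowly than every power of $k$. The primes themselves are not fixed.
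\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Let $n$ be a nonzero integer. A set $\{a_1,\dots,a_m\}$ of distinct nonzero integers is a \emph{$D(n)$-$m$-tuple} when all the numbers $a_ia_j+n$ with $i\ne j$ are squares. The oldest examples are the $D(256)$-quadruple $\{1,33,68,105\}$ of Diophantus and the $D(1)$-quadruple $\{1,3,8,120\}$ of Fermat. We write $M_n$ for the largest size of a $D(n)$-tuple and $\omega(n)$ for the number of distinct prime factors of $n$.

The case $n=1$ is now understood. He, Togb\'e and Ziegler \cite{HTZ} showed that $M_1=4$. Recently He and Togb\'e \cite{HT} proved that only finitely many $D(1)$-quadruples are irregular, and Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS} proved that none is. The main open question about the length of these tuples is its dependence on $n$.

\begin{conjecture}\label{conj:1}
The numbers $M_n$ are bounded.
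\end{conjecture}

By the work of Caporaso, Harris and Mazur \cite{CHM}, this would follow from Lang's conjecture on varieties of general type. Unconditionally, Dujella and Luca \cite{DL} showed that for squarefree $n$ the number $M_n$ is bounded in terms of $\omega(n)$ alone. We prove that, once $n$ is large, the dependence on $\omega(n)$ is subpolynomial.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $k\ge16$, all but finitely many squarefree integers $n$ with $\omega(n)\le k$ satisfy
$$
M_n\le \exp\bigl(C\sqrt{\log k}\,\log\log k\bigr).
$$
\end{theorem}

In other words, for each large $m$, a squarefree $n$ which admits a $D(n)$-$m$-tuple has more than $m^{c\log m/(\log\log m)^2}$ prime factors, with finitely many exceptions. Theorem~\ref{thm:main} is deduced from a statement about arbitrary $n$.

\begin{theorem}\label{thm:general}
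There is an absolute constant $C$ such that, for every $k\ge16$, the following holds for all but finitely many $n$. Let $A$ be a $D(n)$-tuple. Suppose that some integer $n'\ge|n|^{1/\log k}$ with $\omega(n')\le k$ divides the numerator of $n/a^2$, in lowest terms, for every $a\in A$. Then
$$
|A|\le \exp\bigl(C\sqrt{\log k}\,\log\log k\bigr).
$$
\end{theorem}

When $\omega(n)\le k$, this applies to all tuples whose elements are coprime to $n$. Hence it applies to rational Diophantine tuples whose elements have the same large denominator with at most $k$ prime factors.

Table~\ref{tbl:1} lists earlier bounds. The logarithmic ones come from the larger sieve. Better bounds for cliques in Paley graphs, such as the recent ones in \cite{Paley}, lead through that sieve to smaller powers of $\log|n|$. The unproved Paley graph conjecture would give $M_n\le(\log|n|)^{o(1)}$, see \cite{GM}.

\begin{table}[h]
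\begin{center}
\begin{tabular}{lll}
\hline
{\bf Authors} & {\bf Range} & {\bf Bound}\\ \hline
Dujella \cite{D02} & all $n$ & $O(\log|n|\,(\log\log|n|)^2)$\\
Dujella \cite{D04} & all $n$ & $O(\log|n|)$\\
Dujella, Luca \cite{DL} & $n$ squarefree & a function of $\omega(n)$\\
Yip \cite{Yip} & all $n$ & $(2+o(1))\log|n|$\\
Dujella \cite{D26} & $n=\pm p^r$, elements prime to $p$ & $2^{121}$\\ \hline
\end{tabular}
\end{center}
\caption{Bounds for the size of $D(n)$-tuples of positive integers}\label{tbl:1}
\end{table}

Our results fall short of Conjecture~\ref{conj:1}. We give no explicit bound for the exceptional $n$ in terms of $k$. In particular, we obtain nothing new for the integers $n$ with the largest possible number of prime factors.

\section{Outline of the proof}\label{sec:2}

The proof has three ingredients.
\begin{enumerate}
\item Runge's method, applied at the primes dividing $n'$.
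\item A descent through log canonical centres, which replaces the missing nonvanishing of the auxiliary polynomials.
\item The Bogomolov--Miyaoka--Yau inequality, which shows that the descent can always be continued.
\end{enumerate}

A $D(n)$-tuple gives a point on a multiquadratic cover $X$ of affine space. At each prime dividing $n'$ this point is close to one of the exponentially many points above the origin, which we call cusps. Only $k$ cusps occur, so a polynomial vanishing to high order at these must vanish at our point (Section~\ref{sec:4}). This is the principle of Runge's method with several places \cite{Bom}, used in higher dimension by Levin \cite{Lev}. By itself it only places the tuples on a hypersurface.

To cut down a subvariety in the same way, it suffices that many of the square roots defining $X$ stay independent on it. In Section~\ref{sec:5} we prove such an independence statement for curves which have small genus and on which most coordinates have many common zeros. If the square roots were dependent, we would obtain an arrangement of curves on a ruled surface with too many tangencies. The numerical input is the one behind Miyaoka's bound for tacnodes of arrangements of conics \cite{Miy}.

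To keep the genus under control we cut down minimal log canonical centres, following Angehrn and Siu \cite{AS} and Kawamata \cite{Kaw}. This is done in Section~\ref{sec:6}. In Section~\ref{sec:7} we show that a centre which cannot be cut contains a curve excluded by Section~\ref{sec:5}. The theorems follow in Section~\ref{sec:8}.

\section{Auxiliary results}\label{sec:3}

All varieties are defined over an algebraically closed subfield $\Bbbk$ of $\mathbb C$. Implied constants are absolute unless stated otherwise.

\begin{lemma}[Dujella \cite{D02}]\label{lem:large}
A $D(n)$-tuple has at most $21$ elements larger than $|n|^3$.
\end{lemma}

A bar over an ideal denotes its integral closure.

\begin{lemma}\label{lem:colength}
Let $(\mathcal O,\mm)$ be the local ring of an $e$-dimensional variety at a closed point of multiplicity $\mu$. Then $\dim\mathcal O/\overline{\mm^\nu}\le\nu^e\mu$ for all $\nu\ge1$.
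\end{lemma}

\begin{proof}
We may work over $\mathbb C$. For general linear forms $t_i$ vanishing at the point, the map $\psi=(t_1^\nu,\dots,t_e^\nu)$ makes a neighbourhood of the point a branched cover of a ball, of degree $d=\nu^e\mu$. A function $f$ satisfies $f^d+c_1(\psi)f^{d-1}+\dots+c_d(\psi)=0$, where the $c_a$ are, up to sign, the elementary symmetric functions of its values on the fibres.

Let $V\subset\mathcal O$ be a subspace of dimension $d+1$. For each unbranched $w$ near $0$, choose $f_w\in V$ of norm one which vanishes on $\psi^{-1}(w)$. Its coefficient $c_a$ has order at least $a$ at $w$. Let $w\to0$ along a sequence for which $f_w\to f\ne0$. The coefficient $c_a$ of $f$ has order at least $a$ at $0$. So $f$ is integral over $\mm^\nu$ in the analytic local ring, and hence in $\mathcal O$ by faithful flatness.
\end{proof}

Let $D$ be an effective $\QQ$-divisor on $\Af^N$ which is log canonical (lc) at a point $\zeta$, not necessarily closed. We count $\Af^N$ itself as an lc centre. On the lc locus, every component of an intersection of lc centres is an lc centre \cite[Proposition~1.5]{Kaw}. So there is a smallest lc centre through $\zeta$, which we call the \emph{minimal centre}.

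The first part of the next lemma is the usual cutting step. The second is a form of the interpolation estimate of Esnault and Viehweg \cite{EV}.

\begin{lemma}\label{lem:centre}
Let $W$ be the minimal centre of $D$ at $\zeta$, and let $e=\dim W$.
\begin{enumerate}
\item[(i)] Let $f$ be a polynomial which vanishes at $\zeta$ but not on $W$. For some rational $c\in[0,1]$, the divisor $D+c\operatorname{div}f$ is lc at $\zeta$, and its minimal centre is a proper subvariety of $W$.
\item[(ii)] Let $t_1,\dots,t_e$ be linear forms which are algebraically independent on $W$, and let $\delta\ge\deg D$ be an integer. Then the monomials of degree at most $\delta$ span $\Bbbk(W)$ over $\Bbbk(t_1,\dots,t_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be the log canonical threshold at $\zeta$. The new divisor still has $W$ as a centre, and it also has a centre through $\zeta$ inside $\{f=0\}$.

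(ii) We may assume $e<N$. Let $g$ be a general linear combination of generators of the ideal of $W$. Put $D'=(1-\epsilon_1)D+\epsilon_2\operatorname{div}g$, with rational $0<\epsilon_1\ll\epsilon_2\ll1$. Then $\deg D'<\delta+1$, and $D'$ is not klt along $W$. By Bertini's theorem it is klt on the rest of the lc locus of $D$. So $W$ is a component of the zero set of the multiplier ideal $\mathcal J(D')$.

Let $\Lambda$ be a general fibre of $(t_1,\dots,t_e)$. By generic restriction \cite[Theorem~9.5.35]{Laz}, the points of $W\cap\Lambda$ are isolated zeros of $\mathcal J(D'|_\Lambda)$. By Nadel vanishing \cite[Theorem~9.4.8]{Laz} on the projective closure of $\Lambda$, polynomials of degree at most $\delta$ take arbitrary values at these points. Their number is $[\Bbbk(W):\Bbbk(t_1,\dots,t_e)]$, and the claim follows.
\end{proof}

We write $\chi$ for the topological Euler number.

\begin{lemma}\label{lem:BMY}
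Let $Y$ be a smooth projective surface, and let $G\subset Y$ be a reduced curve with normalization $G^\nu$ and with no point of multiplicity greater than $2$. Let $n_j$ be the number of points at which two smooth branches meet with intersection number $j$. If a multiple of $K_Y+\frac12G$ is effective, then
$$
\bigl(K_Y+\tfrac12G\bigr)^2\le3\Bigl(\chi(Y)-\tfrac12\chi(G^\nu)+\sum_j\frac{n_j}{4j}\Bigr).
$$
\end{lemma}

\begin{proof}
This is the orbifold inequality $(K_Y+\frac12G)^2\le3e_{\rm orb}(Y,\frac12G)$ of \cite[Theorem~0.1]{Lan}. The local group at a singularity of type $A_i$ has order $2(i+1)$. So, relative to $\chi(Y)-\frac12\chi(G^\nu)$, a point of type $A_{2j-1}$ contributes $\frac1{4j}$ to $e_{\rm orb}$. A point of type $A_{2j}$ contributes $\frac1{4j+2}-\frac12<0$.
\end{proof}

Finally we fix some notation for finite extensions $F$ of $\Bbbk(t)$ inside a fixed algebraic closure. For $y\in F$ put
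$$
h(y)=\frac{\deg_F y}{[F:\Bbbk(t)]},\qquad
\ram F=\frac{2g(F)-2}{[F:\Bbbk(t)]}+2 .
$$
The height $h(y)$ does not depend on $F$. By the Hurwitz formula, $\ram F$ is the sum over the points of $\PP^1$ of the mean value of $1-1/e$ on the sheets, where $e$ is the ramification index. Thus $\ram$ is monotone, and Abhyankar's lemma and the Hurwitz formula give
\begin{equation}\label{eq:ram}
\ram FF'\le\ram F+\ram F',\qquad \ram F(\sqrt y)\le\ram F+h(y).
\end{equation}

Suppose that $F$ is spanned over $\Bbbk(t)$ by functions whose poles are bounded by a divisor $\mathcal D$. Then the direct image of $\mathcal O(\mathcal D)$ on $\PP^1$ is a sum of line bundles of nonnegative degree. Hence $\deg\mathcal D+1-g(F)\ge[F:\Bbbk(t)]$, that is,
\begin{equation}\label{eq:span}
\ram F\le 2\deg\mathcal D/[F:\Bbbk(t)].
\end{equation}

By a \emph{random expansion} we mean a uniformly chosen $\Bbbk(t)$-embedding of $F$ into the field of Puiseux series in $t$. This notion is compatible with enlarging $F$. It makes $\ord_ty$ a random variable.

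\section{The variety of Diophantine tuples}\label{sec:4}

Put
$$
Q_{ij}=(1+y_iy_j)(1+y_0y_i)(1+y_0y_j).
$$
For $J\subset\{1,\dots,m\}$, let $\Af_J$ be the affine space over $\Qb$ with coordinates $y_j$ for $j\in J\cup\{0\}$, and $\rho_{ij}=\rho_{ji}$ for distinct $i,j\in J$. Its dimension $N_J$ is at most $(|J|+1)^2$. Let $X_J\subset\Af_J$ be defined by the equations $\rho_{ij}^2=Q_{ij}$, and let $X=X_{\{1,\dots,m\}}$. A subscript $J$ on a subset of $X$ denotes the closure of its image in $X_J$.

A point is \emph{nondegenerate} if the $y_j$ are distinct and nonzero and no $Q_{ij}$ vanishes. A \emph{cusp} is a point at which all $y_j=0$, so that all $\rho_{ij}=\pm1$. At both kinds of points the $y_j$ are \'etale coordinates on $X_J$.

\begin{definition}
Let $\Sigma$ be a set of at most $k$ cusps of $X$. An irreducible closed set $Z\subset X$ with nondegenerate generic point is a \emph{Runge variety} for $\Sigma$ if the following holds for all $J$ and all integers $j\ge1$ and $\nu>20N_J\,j\log k$. If a polynomial on $\Af_J$ of degree at most $j$ lies in $\overline{\mm^\nu}$ in the local ring of $Z_J$ at every point of $\Sigma_J\cap Z_J$, then it vanishes on $Z_J$.
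\end{definition}

Taking the polynomial $1$, we see that $Z_J$ contains a cusp. In particular, $\dim Z_J\ge1$ for every $J$.

\begin{proposition}\label{pro:runge}
Suppose that for infinitely many $n$ there is a $D(n)$-tuple with at least $4m+46$ elements which satisfies the hypothesis of Theorem~\ref{thm:general}. Then $X$ contains a Runge variety.
\end{proposition}

\begin{proof}
After a change of sign, at least half of the elements are positive. Remove the others, and those larger than $|n|^3$. Then remove one element from each pair with $ab+n=0$. By Lemma~\ref{lem:large}, at least $m+1$ elements $a_0,\dots,a_m$ remain. Write $a_ia_j+n=r_{ij}^2$. Then
$$
y_i=\frac{\sqrt n}{a_i},\qquad \rho_{ij}=\frac{r_{ij}r_{0i}r_{0j}}{a_0a_ia_j}
$$
is a nondegenerate point $P$ of $X$. For large $|n|$, each coordinate has logarithmic Weil height at most $10\log|n|$.

Let $p\mid n'$. At every place $w$ above $p$ we have $|y_i|_w\le|n'|_w^{1/2}$. Since $\rho_{ij}$ is rational and $|\rho_{ij}^2-1|_p\le|n'|_p$, there are signs $\varepsilon_{ij}$, depending only on $p$, with $|\rho_{ij}-\varepsilon_{ij}|_p\le|n'/2|_p$. They define a cusp $O_p$.

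Pass to a subsequence on which $\Sigma=\{O_p:p\mid n'\}$ is constant. Among its infinite subsequences, choose one for which the Zariski closure $Z$ of the points $P$ is minimal. Then $Z$ is irreducible, and every further subsequence is dense in $Z$.

Let $f$ be a polynomial as in the definition. For each $O\in\Sigma_J$ there is an identity
$$
gf^d+c_1f^{d-1}+\dots+c_d=0\quad\text{on }Z_J,
$$
where $g$ and the $c_a$ are polynomials, $g(O)=1$, and $c_a$ lies in the $a\nu$-th power of the ideal generated by the $y_i$. (If $O\notin Z_J$, take $g$ vanishing on $Z_J$ and all $c_a=0$.) The identity for $O_p$ gives
$$
|f(P)|_w\le C_p|n'|_w^{\nu/2}\qquad(w\mid p,\ p\mid n').
$$
Here $C_p=1$ if $p$ is odd and all the coefficients are integral above $p$. For the finitely many other $p$, the constant $C_p$ is independent of $P$. Indeed, either $|n'|_w$ is so small that $|g(P)|_w=1$, or it suffices to note that the coordinates of $P$ are $w$-integral.

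If $f(P)\ne0$, the product formula now gives
$$
\frac\nu2\log n'\le10N_J\,j\log|n|+O_f(1).
$$
Since $\log n'\ge\log|n|/\log k$, this fails for large $|n|$. So $f$ vanishes on $Z_J$.
\end{proof}

\section{Curves on a ruled surface}\label{sec:5}

This section is devoted to the following statement about function fields.

\begin{proposition}\label{pro:curves}
There is an absolute constant $C_0$ with the following property. Let $s\ge2$ be an integer, $F_0$ a finite extension of $\Bbbk(t)$, and $y_0\in F_0$. Let $y_1,\dots,y_M$ be distinct, nonzero and algebraic over $F_0$, with $Q_{ij}\ne0$ for $1\le i<j\le M$. Assume the following.
\begin{enumerate}
\item[(a)] For $0\le v\le M$, the numbers $h(y_v)$, $[F_0(y_v):F_0]$ and $\ram F_0(y_v)$ are at most $s$.
\item[(b)] There is a set $\mathcal E$ of expansions, of probability at least $3/s$, such that for each $v\ge1$ we have $\ord_ty_v\ge1$ on at least two thirds of $\mathcal E$.
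\item[(c)] Any $s$ of the $Q_{ij}$ are multiplicatively dependent modulo squares in the field generated over $F_0$ by the corresponding $y_i$ and $y_j$.
\end{enumerate}
Then $M\le s^{C_0}$.
\end{proposition}

The hypotheses are preserved when $s$ is increased. So we assume throughout that $s$ is large and that $M\ge s^{20}$.

\subsection{The base field}
For $F\supset F_0$, put $d_v=[F(y_v):F]\le s$. Call an ordered pair $(v,v')$ \emph{good} over $F$ if $v\ne v'$, the field $F(y_v,y_{v'})$ has degree $d_vd_{v'}$ over $F$, and $Q_{vv'}$ is a square in this field. Call it \emph{bad} otherwise. The next lemma is a version of the familiar conditioning (or pinning) argument from probability.

\begin{lemma}\label{lem:base}
There is a finite extension $F$ of $F_0$ over which $O(s^{-8}M^2)$ pairs are bad, and such that $\ram F(y_v)=O(s^{12})$ for all $v$. Moreover, the completion of $F$ at any place above $t=0$ contains all conjugates of all $y_v$.
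\end{lemma}

\begin{proof}
Adjoining a suitable root of $t$ ensures the last property, also for all larger fields, and increases $\ram$ by at most $2$. Put
$$
\Phi(F)=\frac1M\sum_v[F(y_v):F]+\frac1{M^2}\sum_{v,v'}[F(y_v,y_{v'}):F]\le2s^2 .
$$
Each degree here is an integer which can only decrease when $F$ grows. As long as possible, pass to an extension which increases $\ram$ by at most $9s^2$ and decreases $\Phi$ by at least $s^{-8}$. This stops at a field $F_1$ with $\ram F_1=O(s^{12})$.

Choose a maximal family of the $Q_{ij}$ which is independent modulo squares in the field $F_2$ generated over $F_1$ by the corresponding $y_i$ and $y_j$. By (c) it has fewer than $s$ members. Let $F$ be obtained from $F_2$ by adjoining their square roots. Since $h(Q_{ij})\le6s$, the inequalities \eqref{eq:ram} give $\ram F(y_v)\le\ram F_1+9s^2$ for all $v$. Therefore
$$
\Phi(F)\ge\Phi(F(y_v))>\Phi(F_1)-s^{-8}.
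$$

For each $v$, it follows that all but $s^{-8}M$ of the $y_{v'}$ have the same degree over $F(y_v)$ as over $F$. It also follows that all but $s^{-8}M^2$ pairs generate extensions of the same degree over $F$ and over $F_2$. For such a pair our family stays independent in $F_2(y_v,y_{v'})$. If $v\ne v'$, maximality then shows that $Q_{vv'}$ is a square in $F(y_v,y_{v'})$.
\end{proof}

Fix this field $F$, let $B$ be its smooth projective curve, and put $\Delta=[F:\Bbbk(t)]$. On $Y=B\times\PP^1$, let $C_v$ and $C_v^*$ be the irreducible curves defined by $y_v$ and by $-1/y_v$. They are numerically equivalent. Their degrees over $B$ and over $\PP^1$ are $d_v\le s$ and $d_v\Delta h(y_v)\le s^2\Delta$. Put $G_v=C_v+C_v^*$. Then
\begin{equation}\label{eq:int}
G_v\cdot G_{v'}\le8s^3\Delta .
\end{equation}

Below, $x$ runs over the points of $Y$, including infinitely near points, and $m_x$ denotes the multiplicity of a strict transform at $x$. For a set $T$ of indices, let $\beta(T)$ be the number of bad pairs in $T\times T$, and put
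$$
\xi_x=\sum_{v\in T}\bigl(m_x(C_v)-m_x(C_v^*)\bigr).
$$
For each $b\in B$ above $t=0$, with ramification index $e_b$, take the first $e_b$ successive points of the section $y=0$ above $b$. This gives a set $\mathcal X$ of $\Delta$ points.

\begin{lemma}\label{lem:bias}
We have $\sum_{x\in\mathcal X}\xi_x^2\ge\Delta\bigl(|T|^2/s^2-2s^2\beta(T)\bigr)$.
\end{lemma}

\begin{proof}
Take a random expansion and an independent uniform $\tau\in[0,1)$. Put $\sigma_v=1$ if $\ord_ty_v>\tau$, put $\sigma_v=-1$ if $\ord_ty_v<-\tau$, and put $\sigma_v=0$ otherwise. By (b) we have $\EE(\sigma_v1_{\mathcal E})\ge1/s$. So the Cauchy--Schwarz inequality gives
$$
\EE\Bigl(\sum_{v\in T}d_v\sigma_v\Bigr)^2\ge|T|^2/s^2 .
$$
Let $\bar\sigma_v$ be the conditional mean of $\sigma_v$ given $\tau$ and the expansion of $F$. For a good pair, $\sigma_v$ and $\sigma_{v'}$ are conditionally independent, so $\EE\sigma_v\sigma_{v'}=\EE\bar\sigma_v\bar\sigma_{v'}$. Thus replacing each $\sigma_v$ by $\bar\sigma_v$ changes the left side by at most $2s^2\beta(T)$.

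Suppose that the expansion belongs to $b$ and that $(j-1)/e_b\le\tau<j/e_b$. This event has probability $1/\Delta$. All branches of $C_v$ above $b$ are unramified over $B$, and such a branch passes through the $j$-th point $x$ above $b$ exactly when its order in $t$ exceeds $\tau$. Hence $\sum_{v\in T}d_v\bar\sigma_v=\xi_x$ on this event.
\end{proof}

Apply this lemma to the set of all $v$ with $C_v=C_v^*$, for which all $\xi_x$ vanish. By Lemma~\ref{lem:base} this set has at most $M/2$ elements. Further, the $y_v$ are distinct, so each $G_v$ shares a component with $G_{v'}$ for at most $2s$ indices $v'$. We can therefore choose a set $\mathcal V$ of at least $M/(4s)$ indices for which $\sum_{v\in\mathcal V}G_v$ is reduced. The proportion of bad pairs in $\mathcal V\times\mathcal V$ is $O(s^{-6})$.

\subsection{Nodes and multiple points}
Let $T\subset\mathcal V$ have $N\ge3$ elements. Put
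$$
G=\sum_{v\in T}G_v,\qquad E=\Delta\bigl(s^{13}N+s^3\beta(T)\bigr).
$$
By Lemma~\ref{lem:base}, the following numbers are all $O(E)$ in absolute value: $K_Y^2$, $\chi(Y)$, $K_Y\cdot G$, $\chi(G^\nu)$, and the number of branches of $G$ which are ramified over $B$. The adjunction formula for each $G_v$ gives
\begin{equation}\label{eq:delta}
\sum_{v\in T}\sum_xm_x(G_v)\bigl(m_x(G_v)-1\bigr)=O(E).
\end{equation}

Let $\mathcal P$ be the set of points with $m_x(G)\ge3$, and put $S=\sum_{x\in\mathcal P}m_x(G)$. Thus $|\mathcal P|\le S/3$. Blow up all points of $\mathcal P$, and mark the resulting surface and the strict transforms with a tilde. Put
$$
A=\sum_{v<v'}\tilde G_v\cdot\tilde G_{v'}=A_++A_- ,
$$
where $A_-$ collects the intersections between a starred and an unstarred curve.

\begin{lemma}\label{lem:ineq}
We have
\begin{align}
\Delta N^2/s^2&\le2(A_--A_+)+S+O(E),\label{eq:first}\\
A&\le55S+O(E).\label{eq:second}
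\end{align}
\end{lemma}

\begin{proof}
Each $R_v=C_v-C_v^*$ is numerically trivial. Hence
$$
-\sum_{x\in\mathcal P}\xi_x^2=\Bigl(\sum_v\tilde R_v\Bigr)^2=2(A_+-A_-)+\sum_v\tilde R_v^2 .
$$
By \eqref{eq:delta}, we have $-\sum_v\tilde R_v^2\le\sum_v\sum_{x\in\mathcal P}m_x(G_v)^2\le S+O(E)$. The points of $\mathcal X\setminus\mathcal P$ have $\xi_x^2\le4$, so Lemma~\ref{lem:bias} gives \eqref{eq:first}. In particular,
\begin{equation}\label{eq:half}
A_+\le A/2+S/4+O(E).
\end{equation}

Next, $K_{\tilde Y}^2=-|\mathcal P|+O(E)$ and $K_{\tilde Y}\cdot\tilde G=S+O(E)$. Adjunction gives $\tilde G^2=2A-S+O(E)$. Therefore
$$
\bigl(K_{\tilde Y}+\tfrac12\tilde G\bigr)^2\ge A/2-O(E).
$$
If the left side is not positive, \eqref{eq:second} follows. Otherwise $K_{\tilde Y}+\frac12\tilde G$ is big, since it has positive degree on a general fibre, and Lemma~\ref{lem:BMY} applies. Let $A_1$ be the number of nodes at which two different $\tilde G_v$ meet. Since $1/j\le j/4$ for $j\ge2$, we obtain
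$$
\frac A2\le3|\mathcal P|+\frac34A_1+\frac3{16}(A-A_1)+O(E),
$$
and so
\begin{equation}\label{eq:nodes}
5A\le9A_1+16S+O(E).
\end{equation}

It remains to count the nodes between a starred and an unstarred curve. Write $Q(y,z)=(1+yz)(1+y_0y)(1+y_0z)$. By an \emph{odd pair} at $b\in B$ we mean conjugates $y$ of $y_v$ and $z$ of $y_{v'}$, with $v,v'\in T$, which lie in the completion of $F$ at $b$ and for which $\ord_bQ(y,z)$ is odd.

If $(v,v')$ is good, then every pair $(y,z)$ is conjugate to $(y_v,y_{v'})$. So $Q(y,z)$ is a square in the completion, and there are no odd pairs. For a bad $(v,v')$, the function $Q$ is nonzero on every factor of $F(y_v)\otimes_FF(y_{v'})$, because $G$ is reduced, and it has at most $12s^3\Delta$ zeros and poles in all. Hence there are $O(E)$ odd pairs.

After discarding $O(E)$ nodes, we may assume that both branches at each node are unramified over $B$. They are then local sections $y$ and $-1/z$, and the node lies on exactly one component of its fibre.

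Suppose that this component is not exceptional. After discarding $O(E)$ more nodes, $y$, $z$, $1+y_0y$ and $1+y_0z$ are units. Then $\ord_bQ(y,z)=1$, so there are only $O(E)$ such nodes.

Now take three nodes $(y^{(i)},-1/z^{(i)})$, $i=1,2,3$, on one exceptional component. The six sections pass through the same points of $\mathcal P$, say $c$ of them. On $Y$, two of these sections have local intersection number $c+1$ if they belong to the same node, and $c$ otherwise. So the cross-ratio
$$
\frac{Q(y^{(1)},z^{(1)})\,Q(y^{(2)},z^{(3)})}{Q(y^{(1)},z^{(3)})\,Q(y^{(2)},z^{(1)})}
$$
has order $1$, and one of its four pairs is odd. Disjoint triples of nodes give different odd pairs. Hence at most $2|\mathcal P|+O(E)$ of our nodes lie on exceptional components.

Altogether $A_1\le A_++S+O(E)$. Inserting this and \eqref{eq:half} into \eqref{eq:nodes} gives $5A\le\frac92A+\frac{109}4S+O(E)$, which implies \eqref{eq:second}.
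\end{proof}

\subsection{Proof of Proposition~\ref{pro:curves}}
Let $\kappa_x$ be the number of $v\in T$ for which $G_v$ passes through $x$. Put
$$
\Psi(T)=\sum_{\kappa_x\ge2}\kappa_x,\qquad S'(T)=\sum_{\kappa_x\ge3}\kappa_x .
$$
By \eqref{eq:delta} we have $\sum_x(m_x(G)-\kappa_x)=O(E)$. By Noether's formula, $A$ is the number of points with $m_x(G)=\kappa_x=2$. Therefore $S\le S'+O(E)$ and $\Psi\le2A+S'+O(E)$. Lemma~\ref{lem:ineq} now gives
$$
\max\{\Delta N^2/s^2,\ \Psi\}\le111S'+O(E).
$$

Let $\Psi_N$ and $S'_N$ be the means over all $N$-element subsets of $\mathcal V$. For $s^{16}\le N\le|\mathcal V|$, the mean of $E$ is $O(\Delta N^2/s^3)$. As $s$ is large, it follows that
\begin{equation}\label{eq:means}
\Psi_N\ge S'_N\ge\frac{\Delta N^2}{200s^2},\qquad \Psi_N\le112S'_N .
\end{equation}

Deleting one index at a time gives $\sum_{v\in T}\Psi(T\setminus\{v\})=(N-2)\Psi(T)+S'(T)$. Hence, with $c=1/112$, we have $N\Psi_{N-1}\ge(N-2+c)\Psi_N$, that is,
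$$
\frac{\Psi_N}{N(N-1)}\le\frac{N-2}{N-2+c}\cdot\frac{\Psi_{N-1}}{(N-1)(N-2)} .
$$
By \eqref{eq:int} and Noether's formula, the left side never exceeds $8s^3\Delta$. Iterating from $N=s^{16}$ to $N=|\mathcal V|$ and comparing with \eqref{eq:means}, we find
$$
s^{-2}=O\bigl(s^3(s^{16}/|\mathcal V|)^c\bigr).
$$
So $|\mathcal V|$, and with it $M$, is bounded by a fixed power of $s$. \qed

\section{A descent on log canonical centres}\label{sec:6}

From now on $k$ is large, $m\ge1$, and $Z\subset X$ is a Runge variety for $\Sigma$. Let $\zeta_J$ be the generic point of $Z_J$. Put
$$
q=\lceil2\sqrt{\log k}\rceil,\qquad \ell=\lceil10\log k\rceil,\qquad \eta=(\log k)^{-5q}.
$$
We call a quantity \emph{moderate} if it is at most $\exp(O(\sqrt{\log k}\,\log\log k))$.

\begin{lemma}\label{lem:core}
There is a set $I_0$ with $|I_0|<q$ which has the following property. For each $v\notin I_0$ there is a polynomial $f_v$ on $\Af_{I_0\cup\{v\}}$, of moderate degree, which vanishes on $Z$, while its derivative $\partial f_v/\partial y_v$ along $X$ does not.
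\end{lemma}

\begin{proof}
Call $J$ \emph{free} if the squarefree monomials in the $\rho_{ij}$ with $i,j\in J$ are linearly independent on $Z$. If $|J|=q$, there are $2^{q(q-1)/2}>k^{1.3}$ such monomials, each of degree less than $q^2$. Take $\nu=\lceil\log k\rceil^4$. Vanishing to order $\nu$ on $X_J$ at the points of $\Sigma_J$ imposes at most $k\nu^{q+1}<k^{1.3}$ linear conditions. Since $Z$ is a Runge variety, $J$ is not free.

Let $I_0$ be a maximal free set and let $v\notin I_0$. There is a nontrivial relation
$$
g=\sum_{R\subset I_0}c_R\prod_{u\in R}\rho_{uv}=0\quad\text{on }Z,
$$
where the $c_R$ are combinations of the squarefree monomials belonging to $I_0$. As $I_0$ is free, not all $c_R$ vanish on $Z$.

Consider the fibre of $X_{I_0\cup\{v\}}$ over $\zeta_{I_0}$. It is a geometrically irreducible cover of the $y_v$-line of degree $2^{|I_0|}$, because each $Q_{uv}$ has its own simple root $-1/y_u$. On this curve $g$ is a nonzero function, whose norm is a polynomial in $y_v$ of degree at most $q2^q$. So its order $a$ at the point given by $Z$ satisfies $1\le a\le q2^q$.

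The derivation $\theta=\bigl(\prod_{u\in I_0}\rho_{uv}\bigr)\,\partial/\partial y_v$ does not vanish at this point. It maps polynomials to polynomials and raises degrees by at most $q+4$. We take $f_v=\theta^{a-1}g$.
\end{proof}

For $J\supset I_0$, let $H_J$ be the sum of the divisors on $\Af_J$ of all the polynomials $\rho_{ij}^2-Q_{ij}$ and of the $f_v$ with $v\in J\setminus I_0$. Let $\delta_0$ be a moderate positive integer which bounds $\deg H_J$ whenever $|J|\le(q+1)\ell$. The numbers $\delta_a=(2q+4)^a\delta_0$ are moderate for $a\le q$.

\begin{definition}
Let $0\le a\le q$. A pair $(I,D)$ is \emph{admissible of level $a$} if the following hold. We have $I\supset I_0$ and $|I|\le(a+1)\ell$. The $\QQ$-divisor $D\ge H_I$ on $\Af_I$ has degree at most $\delta_a$ and is lc at $\zeta_I$. Its minimal centre $W_I$ has dimension at most $q-a$.
\end{definition}

The pair $(I_0,H_{I_0})$ is admissible of level $0$. No pair is admissible of level $q$, because $W_I\supset Z_I$ and $\dim Z_I\ge1$. We may thus fix an admissible pair $(I,D)$ of maximal level $a<q$. Put $e=\dim W_I$, so that $1\le e\le q$.

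For $J\supset I$, let $D_J$ be the sum of $H_J$ and the pullback of $D-H_I$. The projection and the new equations define a map $\Af_J\to\Af_I\times\Af^{N_J-N_I}$, which is \'etale at $\zeta_J$ by Lemma~\ref{lem:core}. Under this map, $D_J$ is the pullback of the sum of $D$ and the coordinate hyperplanes of the second factor. Hence $D_J$ is lc at $\zeta_J$, and its minimal centre $W_J$ is a component of the preimage of $W_I\times\{0\}$. The same argument applies to any two sets $J\subset J'$ containing $I$.

Thus $Z_J\subset W_J\subset X_J$, all $W_J$ have dimension $e$, and the projections between them are dominant. We regard the fields $K_J=\Qb(W_J)$ as subfields of $K=K_{\{1,\dots,m\}}$. For $v\notin I$, the coordinates $y_v$ and $\rho_{uv}$, $u\in I_0$, form a nonsingular solution of the system $f_v=0$, $\rho_{uv}^2=Q_{uv}$. So B\'ezout's theorem gives
\begin{equation}\label{eq:degree}
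[K_I(y_v):K_I]\le6^q\deg f_v ,
\end{equation}
which is moderate.

Let $t_1,\dots,t_e$ be general linear forms in the $y_j$, $j\in J\cup\{0\}$. They define a finite map $W_J\to\Af^e$, whose degree we denote by $d(W_J)$. Its local degree at a cusp $O$ is the multiplicity $\mu_O(W_J)$, since the $y_j$ generate the maximal ideal there. We put $\mu_O(W_J)=0$ if $O\notin W_J$.

\begin{lemma}\label{lem:cut}
For every $J\supset I$ with $|J\setminus I|\le\ell$ we have
$$
\sum_{O\in\Sigma_J}\mu_O(W_J)\ge\eta\,d(W_J).
$$
\end{lemma}

\begin{proof}
Suppose not. Put $\delta=2\delta_a\ge\deg D_J$. By Lemma~\ref{lem:centre}(ii), the field $K_J$ has a basis over $\Qb(t_1,\dots,t_e)$ consisting of monomials of degree at most $\delta$. Multiply them by all $t_1^{i_1}\cdots t_e^{i_e}$ with exponents less than $\delta$. This gives $\delta^ed(W_J)$ polynomials of degree at most $(q+1)\delta$ which are linearly independent on $W_J$.

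Put $\nu=\lfloor(\log k)^5\rfloor\delta$. Then $\nu^e\sum_{O\in\Sigma_J}\mu_O(W_J)<\delta^ed(W_J)$. By Lemma~\ref{lem:colength}, some nonzero combination $f$ of our polynomials lies in $\overline{\mm^\nu}$ at every point of $\Sigma_J\cap W_J$. This property passes from $W_J$ to $Z_J$. Since $20N_J(q+1)\log k=O((\log k)^{9/2})$, the polynomial $f$ vanishes on $Z_J$.

Now Lemma~\ref{lem:centre}(i) provides a divisor $D_J+c\operatorname{div}f$, of degree at most $(q+2)\delta=\delta_{a+1}$, whose minimal centre has smaller dimension. Together with $J$ it forms an admissible pair of level $a+1$, which is impossible.
\end{proof}

\section{Multiplicities at the cusps}\label{sec:7}

We keep the notation of Section~\ref{sec:6} and deduce the hypotheses of Proposition~\ref{pro:curves} from Lemma~\ref{lem:cut}. Let $V_J$ be the image of $W_J$ in the space of the $y_j$, and let $L_J\subset K_J$ be its function field.

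\begin{lemma}\label{lem:rank}
Let $J\supset I$ and $|J\setminus I|\le\ell$. Then any $\lfloor\ell/2\rfloor$ of the $Q_{ij}$ with $i,j\in J$ are dependent modulo squares in $L_J$. Moreover, the multiplicity of $V_J$ at the origin is at least $\eta\deg V_J$.
\end{lemma}

\begin{proof}
We have $[K_J:L_J]=2^\varrho$, where $\varrho$ is the rank of the $Q_{ij}$ modulo squares. The Galois group acts on $W_J$ by changing signs of the $\rho_{ij}$, so it acts freely on the cusps. Hence each cusp has multiplicity at most $2^{-\varrho}d(W_J)$. Lemma~\ref{lem:cut} gives $2^\varrho\le k/\eta<k^2$, and the first claim follows.

The sum of the multiplicities of all cusps is $2^\varrho\mu_0(V_J)$, and $d(W_J)=2^\varrho\deg V_J$. This gives the second claim.
\end{proof}

Let $U=(u_1,\dots,u_e)$ be a sequence of indices from $\{0,\dots,m\}$ for which the $y_{u_i}$ are algebraically independent in $K$. We associate with $U$ the data
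$$
t=y_{u_1},\qquad \Bbbk_0=\Qb(y_{u_2}/t,\dots,y_{u_e}/t),\qquad \Bbbk=\overline{\Bbbk_0},
$$
where the closure is taken inside an algebraic closure of $K$. The field $\Bbbk$ can be embedded in $\mathbb C$, and all $y_v$ are algebraic over $\Bbbk(t)$. So heights and random expansions are defined, and they depend on $U$. Let $\lambda_U(J)$ be the probability that $\ord_ty_j\ge1$ for all $j\in J\cup\{0\}$.

\begin{lemma}\label{lem:line}
Let $J\supset I$ and $|J\setminus I|\le\ell$. Then there is a sequence $U$ in $J\cup\{0\}$ such that
\begin{equation}\label{eq:good}
\lambda_U(J)\ge\eta^2\qquad\text{and}\qquad h(y_j)\le\eta^{-2}\quad(j\in J\cup\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ run over the components of the exceptional divisor of the normalized blow-up of $V_J$ at the origin. Each maps finitely to $\PP^{|J|}$. If $H$ is the hyperplane class, then by \cite[\S4.3]{Ful}
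$$
\mu_0(V_J)=\sum_\Theta\ord_\Theta(\mm)\,(H^{e-1}\cdot\Theta).
$$

For each $\Theta$ choose $u_1$ with $\ord_\Theta y_{u_1}=\ord_\Theta\mm$. Pass to a model of $\Theta$ on which all the functions $y_u/y_{u_1}$ are morphisms to $\PP^1$, and let $H_u$ be their polar divisors. The classes $H$ and $H_u$ are nef, and $\sum_uH_u-H$ is effective. So $H^{e-1}\le(\sum_uH_u)^{e-1}$. In other words, $H^{e-1}\cdot\Theta$ is at most the sum, over all $(u_2,\dots,u_e)$, of the degrees of the maps $(y_{u_i}/y_{u_1})_{i\ge2}$ from $\Theta$ to $\Af^{e-1}$.

When such a degree is nonzero, $\ord_\Theta$ is a place of $L_J/\Bbbk_0$ above $t=0$ for the sequence $U=(u_1,\dots,u_e)$. That degree is its residue degree, $\ord_\Theta\mm$ is its ramification index, and $\ord_\Theta y_j\ge\ord_\Theta t$ for all $j$. Put $d_U=[L_J:\Bbbk_0(t)]$. Heights and the distribution of the orders are unchanged when the constants are extended from $\Bbbk_0$ to $\Bbbk$. Hence
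$$
\eta\deg V_J\le\mu_0(V_J)\le\sum_Ud_U\lambda_U(J).
$$

There are at most $(|J|+1)^e\le1/\eta$ sequences $U$. So one of them satisfies $d_U\lambda_U(J)\ge\eta^2\deg V_J$.

On the other hand, $d_Uh(y_j)$ is either $0$ or $[L_J:\Bbbk_0(y_j)]$. The latter number counts isolated points of a linear section of $V_J$, so it is at most $\deg V_J$. Thus $\lambda_U(J)\ge\eta^2h(y_j)$ for all $j$. Since $\lambda_U(J)\le1=h(t)$, this proves \eqref{eq:good}.
\end{proof}

\begin{proposition}\label{pro:moderate}
If $X$ contains a Runge variety, then $m$ is moderate.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:line} to $J=I\cup\{v_1,\dots,v_\ell\}$, where the $v_i$ are independent and uniform in $\{1,\dots,m\}$. Each entry of $U$ is either an element of $I\cup\{0\}$ or one of the $v_i$. There are at most $(|I|+1+\ell)^e\le1/\eta$ such patterns, so one of them works with probability at least $\eta$. Fix suitable values for the $v_i$ which occur in this pattern.

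We obtain one sequence $U$ and an integer $\ell'\ge\ell/2$ with the following property. Let $I'$ consist of $I$ and the nonzero entries of $U$. If $J$ is obtained from $I'$ by adding $\ell'$ independent uniform indices, then \eqref{eq:good} holds with probability at least $\eta$. We use this $U$ from now on. Note that $0.9^{\ell'}<\eta^3/2$.

It follows that $h(y_v)\le\eta^{-2}$ for all $v\in I'\cup\{0\}$, and for at least $0.9m$ of all the indices $v\ge1$.

For an expansion, let $\vartheta$ be the proportion of $v\in\{1,\dots,m\}$ with $\ord_ty_v\ge1$. Then $\EE\vartheta^{\ell'}$ is at least the mean of $\lambda_U(J)$, which is at least $\eta^3$. So the event $\mathcal E=\{\vartheta\ge0.9\}$ has probability at least $\eta^3/2$. By Markov's inequality, at least $0.7m$ indices $v$ satisfy $\ord_ty_v\ge1$ on at least two thirds of $\mathcal E$.

At least $0.6m$ indices have both properties. We apply Proposition~\ref{pro:curves} to the corresponding $y_v$, with $F_0=\Bbbk K_{I'}$ and a sufficiently large moderate $s$. We have just verified (b). Condition (c) follows from Lemma~\ref{lem:rank}, applied to the union of $I$ with any $\lfloor\ell/2\rfloor$ of the pairs.

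In (a), the heights have been bounded above, and the degrees are moderate by \eqref{eq:degree}. To bound the ramification, let $J=I'\cup\{v\}$. By Lemma~\ref{lem:centre}(ii), applied to the forms $y_{u_i}$, the field $\Bbbk K_J$ is spanned over $\Bbbk(t)$ by monomials of degree at most $2\delta_a$. Each of the $N_J$ coordinates has height at most $3\eta^{-2}$. So \eqref{eq:span} gives
$$
\ram F_0(y_v)\le\ram\Bbbk K_J\le12\delta_aN_J\eta^{-2},
$$
which is moderate. We conclude that $0.6m\le s^{C_0}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:general}}\label{sec:8}

The hypothesis of Theorem~\ref{thm:general} becomes weaker as $k$ grows. After increasing $C$, we may therefore assume that $k$ is large. By Proposition~\ref{pro:moderate}, there is a moderate $m$ for which $X$ contains no Runge variety. By Proposition~\ref{pro:runge}, only finitely many $n$ admit a tuple which satisfies the hypothesis and has at least $4m+46$ elements. This proves Theorem~\ref{thm:general}.

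Now let $n$ be squarefree with $\omega(n)\le k$, and let $A$ be a $D(n)$-tuple. A prime $p\mid n$ divides at most one element of $A$, since otherwise some $ab+n$ would be divisible by $p$ exactly once. Split $A$ into two parts of size at least $\lfloor|A|/2\rfloor$. For each part, take the product of the primes of $n$ which divide one of its elements. These two products are coprime, so one of them is at most $|n|^{1/2}$. The complementary divisor $n'$ of $|n|$ satisfies $n'\ge|n|^{1/2}\ge|n|^{1/\log k}$, and it is coprime to every element of the corresponding part. Theorem~\ref{thm:general} applies to this part, and Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem{Bom} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. 105 (1983), 295--308.

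\bibitem{Paley} \emph{Breaking the square-root barrier for Paley cliques and bilinear character sums}, preprint (2026), arXiv:2612.36673.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{D02} A. Dujella, \emph{On the size of Diophantine $m$-tuples}, Math. Proc. Cambridge Philos. Soc. 132 (2002), 23--33.

\bibitem{D04} A. Dujella, \emph{Bounds for the size of sets with the property $D(n)$}, Glas. Mat. Ser. III 39 (2004), 199--205.

\bibitem{D26} A. Dujella, \emph{Prime-power Diophantine tuples}, preprint (2026), arXiv:2609.03448.

\bibitem{DKS} A. Dujella, M. Kazalicki and S. Slijep\v{c}evi\'c, \emph{Determinants and the regularity of Diophantine quadruples}, preprint (2026), arXiv:2612.32603.

\bibitem{DL} A. Dujella and F. Luca, \emph{Diophantine $m$-tuples for primes}, Int. Math. Res. Not. 2005, no. 47, 2913--2940.

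\bibitem{EV} H. Esnault and E. Viehweg, \emph{Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points}, Math. Ann. 263 (1983), 75--86.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GM} A. M. G\"ulo\u{g}lu and M. R. Murty, \emph{The Paley graph conjecture and Diophantine $m$-tuples}, J. Combin. Theory Ser. A 170 (2020), 105155.

\bibitem{HT} B. He and A. Togb\'e, preprint (2026), arXiv:2610.18912.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, \emph{There is no Diophantine quintuple}, Trans. Amer. Math. Soc. 371 (2019), 6665--6709.

\bibitem{Kaw} Y. Kawamata, \emph{On Fujita's freeness conjecture for $3$-folds and $4$-folds}, Math. Ann. 308 (1997), 491--505.

\bibitem{Lan} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) 86 (2003), 358--396.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

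\bibitem{Lev} A. Levin, \emph{Variations on a theme of Runge: effective determination of integral points on certain varieties}, J. Th\'eor. Nombres Bordeaux 20 (2008), 385--417.

\bibitem{Miy} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Yip} C. H. Yip, \emph{Improved upper bounds on Diophantine tuples with the property $D(n)$}, arXiv:2406.00840.

\end{thebibliography}

\end{document}
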